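# Strong laws for compositions derived from arbitrary transforms of subordinators

Claude

*Autonomous unpublished manuscript*

The range of a subordinator $S$, carried into $[0,1]$ by a diffeomorphism $\phi$, divides $n$ uniform points into $K_n$ blocks. When the Lévy measure is regularly varying at $0$ with index $\alpha\in(0,1]$, Gnedin, Pitman and Yor proved a strong law for $K_n$ with limit $L=\int_0^\infty\phi'(S_t)^\alpha dt$. They assumed concavity of $\phi$ and further conditions, and left open whether $\mathbb EL<\infty$ suffices. We show that it suffices for no subordinator. For subordinators with finite mean, and for stable subordinators, we find the asymptotics of $K_n$ for every $\phi$ and deduce a necessary and sufficient condition for the strong law. We also characterize the transforms for which the law holds with every Lévy measure.

## 1. Introduction

A closed subset of $[0,1]$ of measure zero cuts the interval into open gaps. Throw $n$ independent uniform points and list the numbers of points in the occupied gaps from left to right. The list is a composition of $n$, and we denote the number of its parts by $K_n$.

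We take the closed set to be the closure of the range of $\phi(S_t)$. Here $\phi:[0,\infty)\to[0,1)$ is a diffeomorphism, so $f=\phi'$ is an arbitrary positive continuous probability density. The subordinator $S$ has no drift or killing, and its Lévy measure satisfies
$$\bar\nu(y):=\nu[y,\infty)=y^{-\alpha}\ell(1/y),\qquad 0<\alpha\le1,\tag{1}$$
with $\ell$ slowly varying at infinity. Let $\Phi(s)=\int(1-e^{-sy})\nu(dy)$ and $m=\int y\,\nu(dy)\le\infty$. Then $\Phi$ is regularly varying with index $\alpha$, and $\Phi(n)\sim\Gamma(1-\alpha)n^\alpha\ell(n)$ if $\alpha<1$. The strong law in question is
$$\frac{K_n}{\Phi(n)}\to L:=\int_0^\infty f(S_t)^\alpha\,dt<\infty\qquad\text{a.s.}\tag{2}$$

Gnedin, Pitman and Yor [11, Theorems 3.3 and 4.1] obtained (2) for concave $\phi$ with $\mathbb EL<\infty$, under one of four additional conditions. They did so by counting small gaps, and left open whether $\mathbb EL<\infty$ alone is enough [11, Section 3.2]. Later work has concentrated on the regenerative case $\phi(x)=1-e^{-x}$. It includes an approach through Markov chains [12], the counts of parts of growing size [6], and the case of slow variation [2, 10, 13]. For general $\phi$ we know of no advance on [11].

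Our main result needs no hypothesis on $\phi$. Put
$$F_y(x)=\frac{\phi(x+y)-\phi(x)}y,\qquad G_n(x)=\int\bigl(1-e^{-nyF_y(x)}\bigr)\nu(dy),\tag{3}$$
and, for $m<\infty$, define the deterministic quantities
$$a_n=\frac1m\int_0^\infty G_n(x)\,dx,\qquad \bar L=\frac1m\int_0^\infty f(x)^\alpha dx.\tag{4}$$
Theorem 5.1 states that
$$K_n\sim b_n:=\begin{cases}a_n+(L-\bar L)\Phi(n),&\bar L<\infty,\\ a_n,&\bar L=\infty.\end{cases}\tag{5}$$
This always holds in probability. It holds almost surely if $\phi$ is concave or if
$$\int_1^\infty y\log^2y\,\nu(dy)<\infty,\tag{6}$$
and the exponent $2$ cannot be lowered. Assuming only $m<\infty$, we show that **(2) holds if and only if $a_n/\Phi(n)\to\bar L<\infty$.** Stable subordinators obey the same laws.

For arbitrary $\nu$ we answer the open question in the negative. We also show that $\phi$ satisfies (2) for all $\nu$ of index $\alpha$ exactly when
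$$\sum_{k\ge0}\bigl(\phi(k+1)-\phi(k)\bigr)^\gamma<\infty\quad\text{for some }\gamma<\alpha,\tag{7}$$
and we determine the $\nu$ for which $\mathbb EL<\infty$ suffices among concave transforms. For an individual pair $(\nu,\phi)$ with $m=\infty$ we do not have a general deterministic criterion for (2). If $\phi$ is concave, our necessary and sufficient conditions differ by an iterated logarithm, and an example shows that the weak and strong laws are then not equivalent.

The insufficiency of integrability has a counterpart for the travelling salesman problem [17]. Integral tests for the finiteness of functionals such as $L$ are studied in [7, 15], and sparse spikes like those in our counterexamples appear in [15].

Section 2 reduces $K_n$ to an integral along the path, and Section 3 gives deviation bounds for such integrals. In Section 4 these bounds are made uniform over all gap lengths. Section 5 treats finite mean and Section 6 arbitrary subordinators. Two auxiliary inequalities are placed in the Appendix.

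## 2. General strong laws

From now on a *gap* is a gap in the closed range of $S$, and the *mass* of a set is its measure under $f\,dx$. The notations $\int g$ and $|B|$ refer to Lebesgue measure on $[0,\infty)$. Positive constants $c,C$ may change from line to line. Write
$$\Lambda_0g=\int_0^\infty g(S_t)\,dt,\qquad \Lambda g=\int_1^\infty g(S_t)\,dt,$$
identifying sets with their indicators. Let $U=\mathbb E\Lambda_0$ be the potential measure and $U(x)=U[0,x]$. Its Laplace transform is $1/\Phi$, and $U[x,x+1]\le U(1)$, $U(1/s)\asymp1/\Phi(s)$; see [3, Chapter III].

For $0<\gamma<\alpha<\gamma'$ and $n\ge1$, Potter's bounds [4, Theorem 1.5.6] and $\Phi(s)\le ms$ give
$$\frac{\Phi(ns)}{\Phi(n)}\le Cs^{\gamma'}\quad(s\ge1),\qquad \frac{\Phi(ns)}{\Phi(n)}\le Cs^{\gamma}\quad(s\le1,\ m<\infty).\tag{8}$$
For $0<\varepsilon\le1$, define $G_n^\varepsilon$ by (3) with $F_y\wedge\varepsilon$ in place of $F_y$. Thus $G_n^\varepsilon\le\Phi(n\varepsilon)$. We have $F_y\to f$ locally uniformly as $y\downarrow0$, and values of $y$ bounded away from zero contribute $O(1)$ to (3). Hence
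$$G_n/\Phi(n)\to f^\alpha,\qquad G_n^\varepsilon/\Phi(n)\to(f\wedge\varepsilon)^\alpha\qquad\text{locally uniformly.}\tag{9}$$

We use a standard comparison of a sum with its compensator (cf. [8]). Let $X$ be an integrable sum of terms in $[0,1]$, of one of two kinds:

- $X=\sum_t\xi(t,S_{t-},\Delta S_t)$, over jump times, with $\tilde X=\iint\xi(t,S_t,y)\nu(dy)\,dt$;
- $X=\sum_j\xi_j$, for an adapted sequence, with $\tilde X=\sum_j\mathbb E(\xi_j\mid\mathcal F_{j-1})$.

Since $e^{\theta\xi}-1\le(e^\theta-1)\xi$, the exponential supermartingale gives
$$\mathbb E\exp\{\theta X-(e^\theta-1)\tilde X\}\le1,\qquad\theta\in\mathbb R.\tag{10}$$
Markov's inequality, with small $\theta$ of each sign, then yields for every $\eta>0$
$$\mathbb P\bigl(|X-\tilde X|>\eta\tilde X+C_\eta s\bigr)\le2e^{-s},\qquad s>0.\tag{11}$$

The compensator in the next theorem was used for the exponential transform in [11, Section 6.3] and [2]. Let $\Psi_n=\sum(1-e^{-np})$, where $p$ runs over the masses of the gaps.

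**Theorem 2.1.** *For every $\nu$ satisfying (1) and every $\phi$, we have $K_n\sim\Psi_n\sim\Lambda_0G_n$ a.s., and $\mathbb EK_n=\int G_n\,dU+O(1)$. There are constants $0\le\Delta^-\le\Delta^+\le\infty$ such that*
$$\liminf\frac{K_n}{\Phi(n)}=L+\Delta^-,\qquad\limsup\frac{K_n}{\Phi(n)}=L+\Delta^+\qquad\text{a.s.}$$

*Proof.* The number of distinct values in a sample from a discrete distribution with infinite support is a.s. asymptotic to its mean [14, Theorem 8]. Also $|\mathbb E(K_n\mid S)-\Psi_n|\le1$, because $0\le e^{-np}-(1-p)^n\le p$. So $K_n\sim\Psi_n$.

The compensator of $\Psi_n$ is $\Lambda_0G_n$, which gives the formula for $\mathbb EK_n$. By (9), $\Lambda_0G_n/\log n\to\infty$. Thus (11) with $s=2\log n$ and the Borel–Cantelli lemma give $\Psi_n\sim\Lambda_0G_n$.

By (9) again, the formula for the upper limit holds with
$$\Delta^+=\lim_{t\to\infty}\limsup_n\frac1{\Phi(n)}\int_t^\infty G_n(S_u)\,du.$$
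This variable is unchanged by finite permutations of the unit-time pieces of $S$. It is therefore constant, by the Hewitt–Savage law. The lower limit is treated in the same way. ∎

**Remark.** Let $\tilde N_x$ count the gaps of mass at least $x$, so that $\Psi_n=n\int e^{-nx}\tilde N_x\,dx$. The relation $\tilde N_x/\bar\nu(x)\to L<\infty$ studied in [11] implies (2). For $\alpha<1$ it is equivalent to (2), by Karamata's theorem, and it yields the strong laws for the number of parts of each fixed size [9; 11, Theorem 2.1]. So for $\alpha<1$ our criteria apply to the gap counts as well. For $\alpha=1$ we consider only $K_n$.

## 3. Occupation times

We interpret $m^{-1}$ as $0$ when $m=\infty$.

**Lemma 3.1.** *Each $S_t$, $t>0$, has a density. Moreover $\mathbb E\Lambda g=\int gv$ for $g\ge0$, where $v$ is bounded and $v(x)\to m^{-1}$ as $x\to\infty$.*

*Proof.* Let $S'$ be the sum of the jumps of size at most $1$. For large $\theta$,
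$$\int_{(0,1]}(1-\cos\theta y)\nu(dy)\ge c\,\nu[1/(2\theta),1/\theta)\ge c\,\theta^{\alpha/2}.$$
All derivatives of the characteristic exponent of $S'$ are bounded. Hence $S'_t$ has a density $p_t$ in the Schwartz class. By the renewal theorem [3, Theorem I.21], $U(x+\cdot)$ tends vaguely to $m^{-1}$ times Lebesgue measure. Since $U[x,x+1]$ is bounded, $p_1*U$ is bounded and tends to $m^{-1}$. Its convolution with the law of $S_1-S_1'$ is $v$. ∎

In the next two lemmas $g:[0,\infty)\to[0,1]$ is integrable and $\eta>0$. The constants depend only on $\nu$ and $\eta$.

**Lemma 3.2.** *For $s>0$,*
$$\mathbb P\Bigl(\Lambda g>(m^{-1}+\eta)\int g+Cs\Bigr)\le2e^{-s},\tag{12}$$
$$\mathbb E\Bigl|\Lambda g-m^{-1}\int g\Bigr|\le\eta\int g+C.\tag{13}$$

*Proof.* Put $a=m^{-1}+\eta/2$. By Lemma 3.1, $U(dx)\le a\,dx+V(dx)$ for a measure $V$ of finite total mass $b$. This is a form of Stone's decomposition [18]. Choose $\theta>0$ with $\theta b\le1/2$ and $a/(1-\theta b)\le m^{-1}+\eta$, and set
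$$w(x)=\frac1{1-\theta b}\exp\Bigl(\frac{a\theta}{1-\theta b}\int_x^\infty g\Bigr),\qquad \mathcal Uw(x)=\int(gw)(x+z)\,U(dz).$$
As $w$ is nonincreasing,
$$1+\theta\,\mathcal Uw(x)\le1+\theta bw(x)+a\theta\int_x^\infty gw=w(x).$$
Iterate this inequality and use Kac's formula $\mathbb E(\Lambda_0g)^k=k!\,\mathcal U^k1(0)$. We obtain $\mathbb Ee^{\theta\Lambda_0g}\le w(0)$, which implies (12).

For $Z=\Lambda g-m^{-1}\int g$, (12) gives $\mathbb EZ^+\le\eta\int g+C$, and Lemma 3.1 gives $\mathbb EZ\ge-\eta\int g-C$. Since $|Z|=2Z^+-Z$ and $\eta$ is arbitrary, (13) follows. ∎

A lower bound must allow for long jumps over the support of $g$. Let $W_R$ be the union of the gaps longer than $R$ created after time $1$.

**Lemma 3.3.** *Let $m<\infty$ and $R,s\ge1$. Outside an event of probability at most $Ce^{-s}$,*
$$\int_{[S_1,\infty)\setminus W_R}g\le m\Lambda g+\eta\int g+CRs.$$

*Proof.* We may take $\eta<1/2$. For a measure $\rho$ on $[0,\infty)$ write $\rho g(x)=\int g(x+z)\rho(dz)$. Let $P_T$ be the law of $S_T$, and let $k(dz)=m^{-1}\bar\nu(z)dz$.

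For a random walk with absolutely continuous steps, the total variation distance between its law at time $T$ and any fixed translate tends to zero [19, Chapter 3]. So we can fix an integer $T$ such that $\rho=(P_T*k-P_T)^+$ has total mass at most $\eta$.

Apply (10) to $\sum_{j\ge1}g(S_{1+r+jT})$ and average over $r\in[0,T)$. By Jensen's inequality, (10) holds for $X=T^{-1}\int_{1+T}^\infty g(S_t)dt$ and $\tilde X=T^{-1}\Lambda P_Tg$. Therefore
$$\mathbb P\bigl(|\Lambda g-\Lambda P_Tg|>\eta\Lambda P_Tg+Cs\bigr)\le2e^{-s}.\tag{14}$$

The integral in the statement is the sum of $\int_{S_{t-}}^{S_t}g$ over $t>1$ with $\Delta S_t\le R$. Its terms are at most $R$, and its compensator is at most $m\Lambda kg$. By (11), (14) and (12), outside an event of probability $Ce^{-s}$ we have
$$\int_{[S_1,\infty)\setminus W_R}g\le(1+\eta)m\Lambda kg+CRs,$$
$$\Lambda kg\le(1+\eta)(\Lambda P_Tg+\Lambda\rho g)+Cs,\qquad(1-\eta)\Lambda P_Tg\le\Lambda g+Cs,$$
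$$\Lambda\rho g\le\frac{2\eta}m\int g+Cs,\qquad\Lambda g\le\frac2m\int g+Cs.$$
Together these give the claim with a fixed multiple of $\eta$ in place of $\eta$. ∎

## 4. Counting the occupied gaps

We split $G_n$ into $G_n^\varepsilon$ and $H_n^\varepsilon=G_n-G_n^\varepsilon$. The second part involves only gaps on which the average of $f$ exceeds $\varepsilon$.

### 4.1. High densities

**Proposition 4.1.** *Let $h=(f^\alpha-\varepsilon^\alpha)^+$. For every $\nu$ and $\phi$,*
$$\frac{\int H_n^\varepsilon}{\Phi(n)}\to\int h<\infty,\qquad\frac{\Lambda_0H_n^\varepsilon}{\Phi(n)}\to\Lambda_0h<\infty\quad\text{a.s.}$$

*Proof.* The limits are finite by $h\le\varepsilon^{\alpha-1}f$ and Lemma 3.1.

Suppose $\alpha<1$, and take $\gamma'\in(\alpha,1)$. The maximal function $M=\sup_yF_y$ is locally bounded and satisfies Riesz's inequality $|\{M>s\}|\le1/s$. By (8),
$$H_n^\varepsilon/\Phi(n)\le\mathbf 1(M>\varepsilon)\,\Phi(nM)/\Phi(n)\le C_\varepsilon M^{\gamma'}\mathbf 1(M>\varepsilon).$$
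The last function is Lebesgue integrable and locally bounded, hence a.s. $\Lambda_0$-integrable. Dominated convergence and (9) give the result.

Suppose $\alpha=1$. The integrand $\xi(x,y)\in[0,1]$ defining $H_n^\varepsilon$ is at most $nyF_y(x)e^{-n\varepsilon y}$, and
$$n\int ye^{-n\varepsilon y}\nu(dy)=n\Phi'(n\varepsilon)\le\Phi(n)/\varepsilon.$$
So $\int_A^\infty H_n^\varepsilon\le(1-\phi(A))\Phi(n)/\varepsilon$, which with (9) proves the first limit.

The function $e^{-n\varepsilon y}$ is a mixture of the indicators $\mathbf 1(y\le r)$. Hence Lemma A.1 gives
$$\sum_{t>1,\ S_{t-}\ge A}\xi(S_{t-},\Delta S_t)\le Z_A\Phi(n)/\varepsilon\qquad\text{for all }n,$$
where $Z_A\to0$ a.s. as $A\to\infty$. By (11) with $s=2\log n$,
$$\limsup_n\Lambda(H_n^\varepsilon\mathbf 1_{[A,\infty)})/\Phi(n)\le 2Z_A/\varepsilon\quad\text{a.s.}$$
With (9), this proves the second limit. ∎

### 4.2. Low densities

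Define
$$B(y,\lambda)=\{x\ge0:F_y(x)>\lambda\},\qquad g_{y,\lambda}=1\wedge\frac{F_y}\lambda=\frac1\lambda\int_0^\lambda\mathbf 1_{B(y,u)}\,du.$$
Since $\int F_y\le1$, both $|B(y,\lambda)|$ and $\int g_{y,\lambda}$ are at most $1/\lambda$. An irregular density may look different at infinitely many scales $y$. Nevertheless, $O(1/\lambda)$ sets approximate all the $B(y,\lambda)$. They play the role of the brackets in a Glivenko–Cantelli argument.

**Lemma 4.2.** *Let $q>1$ and $\lambda\le1$. There are at most $C_q/\lambda$ pairs of sets $(B^-,B^+)$ of finite measure, with $|B^+\setminus B^-|\le1$, such that for each $y>0$ some pair satisfies $B(y,\lambda)\subset B^+$ and $B^-\subset B(y,\lambda/q)$.*

*Proof.* Put $\lambda'=\lambda/\sqrt q$. For an interval $J\subset(0,\infty)$ let
$$B_J^+=\{\sup_{y\in J}F_y>\lambda\},\qquad B_J^-=\{\inf_{y\in J}F_y\ge\lambda'\},\qquad E_J=B_J^+\setminus B_J^-.$$
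Call a compact interval $J$ bad if $|E_J|>1$. Let $w(x)$ count the upcrossings of $[\lambda',\lambda]$ by $y\mapsto F_y(x)$. If $x\in E_J$ for $k$ disjoint intervals $J$, then $k\le2w(x)+\mathbf 1(M(x)>\lambda)$. By Bishop's inequality (Appendix A.2), the number of pairwise disjoint bad intervals is at most
$$N=\lceil2/(\lambda-\lambda')+1/\lambda\rceil.$$

Hence some $N$ points of $[0,\infty]$ meet all bad intervals. For a finite family this follows by repeatedly choosing the leftmost right endpoint, and the general case follows by compactness of $[0,\infty]^N$. These points divide $(0,\infty)$ into at most $2N+1$ singletons and open intervals $J$. For a singleton $E_J$ is empty. For an open interval $|E_J|\le1$, by exhaustion with compact subintervals. The pairs $(B_J^-,B_J^+)$ are as required. ∎

**Proposition 4.3.** *Fix $\eta,\delta,Y>0$. Almost surely, for all sufficiently small $\lambda$,*
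$$\Lambda g_{y,\lambda}\le(m^{-1}+\eta)\int g_{y,\lambda}+\lambda^{-\delta}\qquad\text{for all }y>0.\tag{15}$$
*If (6) holds, then also*
$$\Lambda g_{y,\lambda}\ge(m^{-1}-\eta)\int g_{y,\lambda}-\lambda^{-\delta}\qquad\text{for all }y\le Y.\tag{16}$$

*Proof.* We may take $\delta<1/2$. Constant factors in the error terms are immaterial, as $\eta$ and $\delta$ are arbitrary.

*Upper bound.* For $\lambda=q^{-i}$, apply (12) with $s=i^2$ to every $B^+$ of Lemma 4.2. The exceptional probabilities are summable. By monotonicity in $\lambda$, a.s. for all small $\lambda$ and all $y$,
$$\Lambda B(y,\lambda)\le(m^{-1}+\eta)|B(y,\lambda/q^2)|+\lambda^{-\delta}.$$
Average over the levels in $(0,\lambda)$ and use $g_{y,\lambda/q^2}\le q^2g_{y,\lambda}$. Taking $q$ close to $1$ proves (15).

*Lower bound outside the long gaps.* Put $W(\lambda)=W_R$ with $R=\lambda^{-\delta/2}$. This set increases with $\lambda$. Apply Lemma 3.3 in the same way to every $B^-$. Almost surely, for all small $\lambda$ and all $y$,
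$$|B(y,\lambda)\setminus W(\lambda)|\le m\Lambda B(y,\lambda/q^2)+\eta|B(y,\lambda/q^2)|+\lambda^{-\delta}.$$
Averaging gives
$$\int g_{y,\lambda}-\int_{W(\lambda)}g_{y,\lambda}\le q^2\Bigl(m\Lambda g_{y,\lambda}+\eta\int g_{y,\lambda}\Bigr)+2\lambda^{-\delta}.$$
It remains to prove that a.s., uniformly in $y\le Y$,
$$\int_{W(\lambda)}g_{y,\lambda}=o\Bigl(1+\int g_{y,\lambda}\Bigr),\qquad\lambda\downarrow0.\tag{17}$$

*The long gaps.* It suffices to consider $\lambda=2^{-i}$. Write $g_y=g_{y,\lambda}$, $W=W(\lambda)$ and $W'=(W-[0,Y])\cap[0,\infty)$. For large $i$ we have $W\subset[Y,\infty)$, and then
$$\int_Wg_y\le2\int_{W'}g_z,\qquad y\le z\le Y.\tag{18}$$
Indeed, if $y\ge z/2$ then $F_y\le2F_z$. If $y<z/2$, the average of $F_y$ over $[x,x+z/2]$ is at most $2F_z(x)$. So the average of $g_y$ there is at most $2g_z(x)$, and integration over $x\in W'$ gives (18).

The function $z\mapsto\int g_z$ is continuous and at most $2^i$. For $0\le j\le i$, let $z_j$ be the largest $z\le Y$ with $\int g_z\le2^j$, omitting $j$ if there is none. Put
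$$\zeta_i=\sum_j2^{-j}\int_{W'}g_{z_j}.$$
Given $y\le Y$, take the least $j\ge0$ with $\int g_y\le2^j$. Then $y\le z_j$, and (18) gives $\int_Wg_y\le4\zeta_i(1+\int g_y)$.

By the compensation formula and Lemma 3.1, $\mathbb P(x\in W')\le C\int_{y>R}(y+Y)\nu(dy)$ for every $x$. Therefore
$$\sum_i\mathbb E\zeta_i\le C\sum_i(i+1)\int_{y>2^{i\delta/2}}y\,\nu(dy)<\infty$$
by (6). Thus $\zeta_i\to0$ a.s., which proves (17). ∎

To return to $G_n^\varepsilon$, use the identity
$$1-e^{-ny(F\wedge\varepsilon)}=\int_0^\infty(F\wedge u\wedge\varepsilon)(ny)^2e^{-nyu}\,du,\qquad F\ge0.$$
With $\lambda=u\wedge\varepsilon$, the right side is $\int(1\wedge F/\lambda)\,\pi_{n,y}(d\lambda)$ for a measure $\pi_{n,y}$ on $(0,\varepsilon]$. Thus
$$G_n^\varepsilon=\iint g_{y,\lambda}\,\pi_{n,y}(d\lambda)\,\nu(dy).\tag{19}$$
Taking $F=s$ shows that $\pi_{n,y}(0,s]\le1-e^{-nys}$. If $m<\infty$ and $0<\delta<\gamma<\alpha$, then (8) and summation over dyadic ranges of $\lambda$ give
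$$\iint\lambda^{-\delta}\,\pi_{n,y}(d\lambda)\,\nu(dy)\le C\varepsilon^{\gamma-\delta}\Phi(n).\tag{20}$$
For arbitrary $m$, the same bound holds with $\nu$ restricted to $(0,1]$.

## 5. Subordinators with finite mean

Recall $a_n$, $\bar L$ and $b_n$ from (4) and (5).

**Theorem 5.1.** *Assume (1) and $m<\infty$, and let $\phi$ be any diffeomorphism. Then $L$ is a.s. finite or a.s. infinite according as $\bar L$ is finite or infinite. Moreover,*
$$K_n/b_n\to1\ \text{ in probability},\qquad\limsup K_n/b_n=1\ \text{ a.s.}$$
*If (6) holds, or if $\phi$ is concave, then $K_n/b_n\to1$ a.s.*

*Proof.* If $\bar L<\infty$, then $L<\infty$ by Lemma 3.1. If $\bar L=\infty$, then $g=f^\alpha\wedge1$ is not integrable, because $f^\alpha\le g+f$. Applying (13) to $g\mathbf 1_{[0,A]}$ and letting $A\to\infty$ shows that $L=\infty$.

By (9), $\liminf a_n/\Phi(n)\ge\bar L>0$. Since $L>0$, it follows that $\liminf b_n/a_n>0$. So errors may be measured against $a_n$.

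Put $\sigma g=\Lambda_0g-m^{-1}\int g$. Then
$$\Lambda_0G_n-b_n=\sigma G_n^\varepsilon+D_n^\varepsilon,\qquad D_n^\varepsilon=\sigma H_n^\varepsilon-(b_n-a_n).$$
Let $\varepsilon\downarrow0$ through rational values. Proposition 4.1 gives
$$\lim_{\varepsilon\downarrow0}\limsup_n|D_n^\varepsilon|/a_n=0\quad\text{a.s.}$$
For $\bar L<\infty$ this holds because $\sigma(f^\alpha-\varepsilon^\alpha)^+\to L-\bar L$, and for $\bar L=\infty$ because $\Phi(n)=o(a_n)$. By Theorem 2.1 it remains to bound $\sigma G_n^\varepsilon/a_n$. In each estimate below we let $n\to\infty$, then $\varepsilon\to0$, then $\eta\to0$.

Apply (13) to $G_n^\varepsilon/\Phi(n\varepsilon)$. The time interval $[0,1]$ contributes at most $\Phi(n\varepsilon)$ to $\Lambda_0G_n^\varepsilon$, so
$$\mathbb E|\sigma G_n^\varepsilon|\le\eta ma_n+C_\eta\Phi(n\varepsilon).$$
This proves convergence in probability. By (15), (19) and (20), a.s. for all small $\varepsilon$ and all $n$,
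$$\sigma G_n^\varepsilon\le\eta ma_n+\Phi(n\varepsilon)+C\varepsilon^{\gamma-\delta}\Phi(n).$$
Hence $\limsup K_n/b_n\le1$, and convergence in probability forces equality.

Assume (6). The function $I_n(y)=\int(1-e^{-nyF_y})$ is nondecreasing and subadditive. Fix $y_0$ with $\bar\nu(y_0)>0$. Then $I_n(y_0)\bar\nu(y_0)\le ma_n$, so $I_n(y)\le Cya_n$ for $y\ge y_0$. Now (16) gives, a.s. for all small $\varepsilon$,
$$\sigma G_n^\varepsilon\ge-\eta ma_n-Ca_n\int_{y>Y}y\,\nu(dy)-C\varepsilon^{\gamma-\delta}\Phi(n).$$
Since $Y\ge y_0$ is arbitrary, almost sure convergence follows.

Finally let $\phi$ be concave, so that $G_n^\varepsilon$ is nonincreasing. The law $S_t/t\to m$ gives $|\sigma[0,x]|\le\eta x+C'$ for all $x$, with $C'$ random. Integrating over the level sets of $G_n^\varepsilon$ yields $|\sigma G_n^\varepsilon|\le\eta ma_n+C'\Phi(n\varepsilon)$. ∎

**Corollary 5.2.** *Assume (1) and $m<\infty$. For every $\phi$ the following are equivalent:*

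*(a) the strong law (2) holds;*

*(b) $K_n/\Phi(n)\to L<\infty$ in probability;*

*(c) $a_n/\Phi(n)\to\bar L<\infty$.*

*If $f$ is bounded, they also imply convergence in the mean.*

*Proof.* Clearly (a) implies (b). Under (b), the theorem gives $\bar L<\infty$ and $b_n/\Phi(n)\to L$, which is (c). Under (c), it gives $\limsup K_n/\Phi(n)=L$, and Theorem 2.1 supplies the lower limit.

If (c) holds and $f$ is bounded, then $G_n/\Phi(n)\to f^\alpha$ boundedly and, by Scheffé's lemma, in $L^1(dx)$. Lemma 3.1 gives $\mathbb EK_n/\Phi(n)\to\mathbb EL<\infty$, and Scheffé's lemma applies again. ∎

**Examples.** Let $\phi$ be concave. From $f(x+y)\le F_y(x)\le f(x)$ we get $0\le\int\Phi(nf)-ma_n\le m$. Also
$$\int\Phi(nf)=\int_0^\infty|\{f>s/n\}|\,\Phi'(s)\,ds.\tag{21}$$

(i) Let $\phi(x)=1-(1+x)^{-\beta}$ with $\theta=1/(1+\beta)>\alpha$. Then $L=\infty$, and (21) gives
$$K_n\sim\frac{\Gamma(1-\theta)}m\,(\beta n)^\theta\int y^\theta\nu(dy)\quad\text{a.s.}$$

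(ii) Let $\alpha<1$, $\ell(t)\sim(\log t)^{-2}$, and $|\{f>\lambda\}|\sim\lambda^{-\alpha}(\log\lambda)^{-2}$ as $\lambda\downarrow0$. Then $\mathbb EL<\infty$. Divide (21) by $\Phi(n)$ and split it at $s=\sqrt n$. On the lower range the integrand is dominated by $Cs^{-\alpha}\Phi'(s)$, and the integral tends to $\int y^\alpha\nu(dy)<\infty$. On the upper range put $s=n\lambda$. There $n\Phi'(n\lambda)/\Phi(n)\le C\lambda^{\alpha-1}$, and the integral tends to $\int f^\alpha$. So the limit exists but differs from $L$:
$$\frac{K_n}{\Phi(n)}\to L+\frac1m\int y^\alpha\nu(dy)\quad\text{a.s.}$$

**Corollary 5.3.** *Let $\bar\nu(y)=y^{-\alpha}$ for all $y>0$, with $\alpha<1$. Redefine $a_n=\mathbb EK_n$ and $\bar L=\mathbb EL$. Then for every $\phi$, (5) holds a.s. and (a)–(c) are equivalent.*

*Proof.* Condition on $S_1=z$. By Lamperti's representation [16], $S_{1+t}=z\exp\xi_{\tau(t)}$, where $\tau(t)=\int_0^tS_{1+u}^{-\alpha}du$ and $\xi$ is a subordinator with Lévy tail $(e^y-1)^{-\alpha}$. It satisfies (1) and (6), and its Laplace exponent is asymptotic to $\Phi$. Its mean is $m'=\Gamma(\alpha)\Gamma(1-\alpha)$, while $U(dx)=x^{\alpha-1}dx/m'$.

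Apply Theorem 5.1, in its form for the compensator, to $\xi$ and $x\mapsto\phi(ze^x)-\phi(z)$. The proof is unaffected by the total mass being less than $1$. After the changes of variables, the compensator, $a_n$, $L$ and $\bar L$ become, respectively,
$$\Lambda G_n,\qquad\int_z^\infty G_n\,dU,\qquad\Lambda f^\alpha,\qquad\int_z^\infty f^\alpha dU.$$
Add the contributions of $t\le1$ and $x\le z$ using (9), and apply Theorem 2.1. This proves (5), from which the equivalences follow. ∎

The last result of this section shows that the exponent in (6) is best possible.

**Proposition 5.4.** *Let $\alpha<1$ and $0<\kappa<2$. There are a measure $\nu$ satisfying (1), with $\bar\nu(y)=y^{-1}(1+\log y)^{-1-\kappa}$ for $y\ge1$, and a diffeomorphism $\phi$ such that $\liminf K_n/b_n=0$ a.s.*

*Proof.* We construct many intervals, each responsible for most of $a_n$ at some $n$. Infinitely many of them will lie inside single gaps.

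*Construction.* The stages are indexed by a rapidly increasing sequence of large integers $N$. At stage $N$ put $d=\log^3N$ and $H=e^{d/\log N}=N^{\log N}$. For $1\le j,k\le N$ put
$$p_j=e^{-2Nd/(1-\alpha)-jd},\qquad l_{jk}=p_j^{-\alpha}e^{(N-k)d}.$$
Thus $p_jl_{jk}\le e^{-Nd}$ and $\log l_{jk}\le CNd$. Choose $t_1,\dots,t_N$ successively, and set
$$n_{jk}=t_k/p_j,\qquad r_{jk}=\lceil4t_kl_{jk}\rceil.$$
We take each $t_k$ so large that $t_k^\alpha$ exceeds all $r_{jk'}$ with $k'<k$, and $t_ke^{-2Nd}$ exceeds $1$ and all previously defined $n_{jk'}$, of any stage. We let $N$ grow so fast that it exceeds the sum of the $l_{jk}$ of earlier stages, and that the sum of the $p_jl_{jk}$ of later stages is below $1/n_{NN}$.

For $t\ge1$ define
$$\log\ell(t)=\sum\frac{(d-|\log(t/t_k)|)^+}{\log N},$$
summed over all stages and all $k$. As a function of $\log t$, this has small slopes tending to zero. So $\ell$ is slowly varying and (1) defines a decreasing tail on $(0,1]$. This fixes $\nu$.

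Component $(j,k)$ of $f$ has mass $p_jl_{jk}$, shared equally by $r_{jk}$ narrow continuous spikes, equally spaced over an interval $I_{jk}$ of length $l_{jk}$. The remaining mass goes to a multiple of $e^{-x}$.

By the renewal theorem, the probability that a remote interval of length $l_{jk}$ lies in one gap tends to $m^{-1}\int_{l_{jk}}^\infty\bar\nu\ge c(Nd)^{-\kappa}$. By the strong Markov property these events become independent as the intervals move successively apart. Since $N^2(Nd)^{-\kappa}\to\infty$, we can place the intervals so that, with probability tending to one, some $I_{jk}$ of stage $N$ lies in a gap.

*Estimates.* Fix $(j,k)$, and put $n=n_{jk}$ and $Q=n^\alpha e^{(N-k)d}$. Rounding $n$ is harmless, since $\Psi_n$ and $a_n$ are increasing and concave in $n$. Every subinterval of $I_{jk}$ of length $1/t_k$ has mass at least $1/(2n)$. Hence
$$a_n\ge c\,l_{jk}\,\bar\nu(1/t_k)=cHQ.$$

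For a component $\mu$, let $\Gamma(\mu)=\iint(1-e^{-n\mu(x,x+y)})\,dx\,\nu(dy)$. If $\mu$ has mass $pl$ on an interval of length $l$, then
$$\Gamma(\mu)\le\int\min(nply,\,l+y)\,\nu(dy)\le2l\,\Phi(np)+m.\tag{22}$$
The components other than $(j,k)$ are bounded as follows.

- For $(j',k')$ of this stage with $k'\ge k$, (22) gives $\Gamma\le Cn^\alpha e^{(N-k')d}\ell(np_{j'})\le CQ$. Indeed $\ell(np_{j'})=1$ unless $j'=j$, in which case $k'>k$ and $\ell(np_j)=H\le e^d$.
- For $k'<k$ and spikes of width $w$, we have $\Gamma\le\int\min(ny,r_{j'k'}(y+w))\nu(dy)$. We choose $w$ so small that this is at most $mr_{j'k'}+1\le CQ$ for every $n$ of the stage.
- Earlier stages and the exponential component contribute at most $CN\Phi(n)\le CNQ$, by (22), (8) and $\ell(n)=1$. Later stages contribute at most $m$.

By subadditivity, $\Psi_n$ is at most the sum of its analogues for the separate components. By Lemma 3.1, the contribution of the other components after time $1$ has mean at most $CN^2Q$. With probability at least $1-CN^5/H$, it is at most $HQ/N$ for all $(j,k)$ at once. The jumps before time $1$ contribute $O(\Phi(n))=O(Q)$ a.s., by (9) and (11). If $I_{jk}$ lies in a gap, its own component contributes at most $1$.

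So a.s., for infinitely many $N$, some $n=n_{jk}$ has $\Psi_n\le Ca_n/N$. Since $\liminf b_n/a_n>0$, the result follows. ∎

## 6. Arbitrary subordinators

### 6.1. General transforms

The choice $c_n=\Phi(n)$ in the next theorem answers the question of [11].

**Theorem 6.1.** *For every $\nu$ satisfying (1) and every positive sequence $c_n=o(n)$, there is a $\phi$ with bounded derivative such that $\mathbb EL<\infty$ and $\limsup K_n/c_n=\infty$ a.s.*

*Proof.* Choose integers $n_j$ with $\sum_j\lceil jc_{n_j}\rceil/n_j<1$. Let $(q_k)$ list each $1/n_j$ exactly $\lceil jc_{n_j}\rceil$ times.

Call intervals $I_1<I_2<\cdots$ *separated* if a.s., for all large $k$, the range has a point between $I_k$ and $I_{k+1}$. By Borel–Cantelli, this holds whenever each starts sufficiently far beyond its predecessor. If separated intervals have masses at least $cq_k$, then subadditivity gives
$$\Psi_n\ge\sum_{k\ge k_0}(1-e^{-cnq_k})$$
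for some random $k_0$. Hence $\Psi_{n_j}/c_{n_j}\to\infty$.

Since $1/q_k$ is an integer, every unit interval contains an open interval $I_k$ of length $q_k$ with $U(I_k)\le U(1)q_k$. Choose these separated. Let $f$ be the sum of the tent functions of height $2$ over the $I_k$ and a multiple of $e^{-x}$. Then $\mathbb EL\le2U(1)+1/\Phi(\alpha)$. ∎

**Theorem 6.2.** *Fix $\alpha\in(0,1]$ and $\phi$. The law (2) holds for every $\nu$ satisfying (1) with this $\alpha$ if and only if (7) holds.*

*Proof.* Write $p_k=\phi(k+1)-\phi(k)$ and assume (7). For $y\le1$,
$$\int g_{y,\lambda}\le\sum_k\min\{1,(p_k+p_{k+1})/\lambda\}\le C\lambda^{-\gamma}.$$
By (15), $\Lambda g_{y,\lambda}\le C\lambda^{-\gamma}$ for all small $\lambda$ and all $y\le1$. By (19) and (20), for small $\varepsilon$ the values $y\le1$ contribute at most $\Phi(n\varepsilon)+C\varepsilon^{c}\Phi(n)$ to $\Lambda_0G_n^\varepsilon$.

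A unit interval meets at most two gaps longer than $1$. These gaps therefore contribute at most $2\sum_k(1\wedge np_k)=O(n^\gamma)$ to $\Psi_n$. By (11), their compensator is a.s. $O(n^\gamma)$ too. Proposition 4.1 now gives
$$L\le\liminf\frac{K_n}{\Phi(n)}\le\limsup\frac{K_n}{\Phi(n)}\le\Lambda_0(f^\alpha-\varepsilon^\alpha)^++\varepsilon^\alpha+C\varepsilon^c<\infty.$$
Letting $\varepsilon\to0$ proves (2).

If (7) fails, then $N(n)=\#\{k:p_k\ge1/n\}$ is not $O(n^\gamma)$ for any $\gamma<\alpha$. Take positive $\alpha_j$ strictly increasing to $\alpha$, and integers $1=n_0<n_1<\cdots$ with $N(n_j)\ge jn_j^{\alpha_j}$. Let $\nu$ be supported on $(0,1]$, with
$$\bar\nu(y)=\sum_{j\ge1}\frac{2^{-j}\,y^{-\alpha_j}}{n_{j-1}\Gamma(1-\alpha_j)},\qquad y\le1.$$
As $y\downarrow0$ each term is negligible against the next, so (1) holds. Also $\Phi(s)\le\sum_j2^{-j}s^{\alpha_j}/n_{j-1}$, whence $\Phi(n_j)\le n_j^{\alpha_j}$. Each gap meets at most two of the intervals $(k,k+1)$, so
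$$\Psi_{n_j}\ge\tfrac12\sum_k(1-e^{-n_jp_k})\ge cj\,\Phi(n_j).$$
Thus (2) fails. ∎

**Remark.** By Hölder's inequality, (7) holds if $\int x^\rho f(x)\,dx<\infty$ for some $\rho>1/\alpha-1$. This single moment condition therefore gives (2), with no monotonicity of $f$ and no restriction on $\ell$ or on the large jumps.

### 6.2. Concave transforms

**Theorem 6.3.** *Let $\phi$ be concave. Then $K_n/\Phi(n)\to L<\infty$ in probability if and only if*
$$\frac1{\Phi(n)}\int G_n\,dU\to\int f^\alpha dU<\infty,\tag{23}$$
*and in that case the convergence holds in the mean. If (23) holds with $U(x)$ replaced by $\hat U(x)=U(x)\log\log(16+U(x))$, then (2) holds.*

*Proof.* Since $\liminf K_n/\Phi(n)\ge L$, condition (23) gives convergence in the mean by Scheffé's argument.

Conversely, $G_n$ is nonincreasing, so Kac's formula gives $\mathbb E(\Lambda_0G_n)^2\le2(\mathbb E\Lambda_0G_n)^2$. If $\Lambda_0G_n/\Phi(n)$ is tight, the Paley–Zygmund inequality shows that its means are bounded, and hence so are its second moments. Uniform integrability then gives (23).

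Kac's formula also gives $\mathbb E\exp\{\Lambda_0[0,x]/(2U(x))\}\le2$. Apply Borel–Cantelli at the points where $U(x)=2^k$. We get $\Lambda_0[0,x]\le C\hat U(x)+C'$ for all $x$, with $C'$ random. Hence
$$\Lambda_0G_n^\varepsilon\le C\int G_n^\varepsilon\,d\hat U+C'\Phi(n\varepsilon).$$
Under the last hypothesis $G_n/\Phi(n)$ converges in $L^1(\hat U)$, and it dominates $G_n^\varepsilon/\Phi(n)$. So the right side, divided by $\Phi(n)$, tends to $C\int(f\wedge\varepsilon)^\alpha d\hat U+C'\varepsilon^\alpha$. This vanishes as $\varepsilon\to0$, and Proposition 4.1 completes the proof. ∎

**Example.** Condition (23) alone does not imply (2). Let $\alpha<\beta<1$, $\ell(t)\sim(\log t)^{-2}$, and $\bar\nu(y)\sim y^{-\beta}$ as $y\to\infty$. The limit law of $\Lambda_0[0,x]/U(x)$ is a Mittag-Leffler law, which has unbounded support. By the Hewitt–Savage law the upper limit of this ratio is a.s. infinite. So there is a continuous $\omega\uparrow\infty$, growing slowly enough that
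$$\limsup_{x\to\infty}\frac{\Lambda_0[0,x-1]}{U(x)\omega(x)}=\infty\quad\text{a.s.}$$
Choose a decreasing density with $f^{-\alpha}(\log f)^{-2}=U\omega$ for large $x$. This is possible because $U(x)\asymp x^\beta$ and $\beta>\alpha$.

Then $U\{f>\lambda\}=o(\lambda^{-\alpha}(\log\lambda)^{-2})$. Repeat the computation of Example (ii) with $U$ in place of Lebesgue measure. The lower range now contributes zero, so (23) follows from $G_n\le\Phi(nf)$ and Fatou's lemma. On the other hand, for $n=\lceil1/f(x)\rceil$ we have $G_n\ge c$ on $[0,x-1]$ and $\Phi(n)\asymp U(x)\omega(x)$. Thus $K_n/\Phi(n)$ converges to $L$ in the mean and is a.s. unbounded.

**Theorem 6.4.** *Fix $\nu$. The condition $\mathbb EL<\infty$ implies (2) for every concave $\phi$ if and only if*
$$\sup_{n\ge1,\ 0<s\le1}\frac{\Phi(ns)}{s^\alpha\Phi(n)}<\infty.\tag{24}$$

*Proof.* Under (24), $G_n\le\Phi(nf)\le Cf^\alpha\Phi(n)$, since $f$ is bounded. Dominated convergence gives (2).

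Suppose (24) fails. We use densities $f=c\sum_js_je^{-\theta_jx}$. For these, $\mathbb EL\le C\sum_js_j^\alpha/\Phi(\theta_j)$.

If $\Phi(s)/s^\alpha$ is unbounded near zero, choose $\theta_j\downarrow0$ so that $\theta_j^\alpha/\Phi(\theta_j)\le2^{-j}$ and the intervals $(1/\theta_j,2/\theta_j)$ are separated. Put $s_j=q_j\theta_j$, with $(q_j)$ as in Theorem 6.1 for $c_n=\Phi(n)$. Then $\mathbb EL<\infty$, and (2) fails by the proof of that theorem.

Otherwise $\Phi(s)\le Cs^\alpha$ for $s\le1$. The ratio in (24) at $s<1/n$ is then at most a constant times its value at $s=1/n$. So we can choose $n_js_j\ge1$ with ratio at least $4^j$, which forces $s_j^\alpha\le4^{-j}$. Define $\theta_j\to0$ by $\Phi(\theta_j)=2^js_j^\alpha$. Then $s_j/\theta_j\le C2^{-j/\alpha}$, so $f$ can be normalized, and $\mathbb EL<\infty$.

For $x\le1/\theta_j$ and $y\le1$ we have $F_y(x)\ge cs_j$. Hence
$$\int G_{n_j}\,dU\ge c\,\Phi(n_js_j)\,U(1/\theta_j)\ge c\,2^j\Phi(n_j).$$
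By Theorem 6.3, even convergence in probability fails. ∎

**Remark.** Condition (24) restricts the large jumps as well as $\ell$ at infinity. It fails for $\bar\nu(y)=\max(y^{-\alpha},y^{-\beta})$ with $0<\beta<\alpha<1$, although here $\ell=1$ on $[1,\infty)$. Condition (i) of [11, Theorem 3.3] is stated only for large arguments of $\ell$. It therefore needs the additional assumption $\bar\nu(y)=O(y^{-\alpha})$ as $y\to\infty$.

## Appendix

### A.1. A maximal inequality for $\alpha=1$

Let $m_h=\int_{(0,h]}y\,\nu(dy)$, and let $O_h$ be the union of the gaps of length at most $h$ created after time $1$.

**Lemma A.1.** *If $\alpha=1$, then*
$$Z_A:=\sup_{h>0}\frac1{m_h}\int_{O_h\cap[A,\infty)}f\ \to\ 0\quad\text{a.s. as }A\to\infty.$$

*Proof.* By Karamata's theorem, as $h\downarrow0$ the function $m_h$ is slowly varying, $h\bar\nu(h)=o(m_h)$, and $\int_{(0,h]}y^2\nu(dy)=O(h^2\bar\nu(h))$. Below, $h$ is small and estimates of densities hold almost everywhere.

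*The potential density.* Splitting the integral for $\Phi$ at $1/|z|$ gives $\Phi(z)\sim zm_{1/|z|}$ as $|z|\to\infty$, uniformly in $\operatorname{Re}z\ge0$. Let $u$ be the density of $U$. The Laplace transform of $x\mapsto m_hu(hx)$ is $m_h/(h\Phi(z/h))$. On $\operatorname{Re}z=1$ it tends to $1/z$, and by Potter's bounds its modulus is at most $C|z|^{-3/4}$. By Plancherel's theorem, $m_hu(h\,\cdot)\to1$ in $L^2[0,1]$. Therefore
$$(u*u)(h)\sim h/m_h^2.$$
Differentiating $1/\Phi$ gives
$$xu(x)=\int_{(0,x)}(u*u)(x-y)\,y\,\nu(dy).$$
For small $x$, the factor $(u*u)(x-y)$ is at most $Cx/m_x^2$, and it is at least $cx/m_x^2$ when $y\le x/2$. So $u(x)\asymp1/m_x$ near zero.

*The killed process.* Let $u_h$ be the potential density of $S$ killed at its first jump exceeding $h$. Then $u-u_h=u_h*\nu|_{(h,\infty)}*u$. On $(0,3h]$ this is $O(\bar\nu(h)h/m_h^2)=o(1/m_h)$. Thus $u_h(x)\asymp1/m_x$ there, uniformly in $h$.

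Define $\theta>0$ by $\int_{(0,h]}(e^{\theta y}-1)\nu(dy)=\nu(h,\infty)$. Then $\theta h\le h\bar\nu(h)/m_h\le1$. Comparing Laplace transforms shows that $v_h(x)=e^{\theta x}u_h(x)$ is the potential density of the unkilled subordinator with Lévy measure $e^{\theta y}\mathbf 1(y\le h)\nu(dy)$.

Apply the strong Markov property at its first passage over $jh$, $j\ge1$. The overshoot is at most $h$. So for $x\in(jh+2h,jh+3h]$, the value $v_h(x)$ is an average of values of $v_h$ on $(h,3h]$. Hence $v_h(x)\asymp1/m_{x\wedge h}$ on the whole half-line, and
$$\frac{u_h(x)u_h(b-x)}{u_h(b)}=\frac{v_h(x)v_h(b-x)}{v_h(b)}\ge\frac c{m_h},\qquad0<x<b.\tag{25}$$

*The martingale.* Let $\mathcal G_h$ be generated by $S_1$ and the endpoints of the gaps longer than $h$ created after time $1$. These $\sigma$-fields increase as $h$ decreases. The stretches of path delimited by time $1$ and these jumps are independent copies of the killed process, independent of $S_1$ and of the sizes of the long jumps.

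The length $b$ of a stretch has density $\nu(h,\infty)u_h(b)$. By the Markov property, its expected occupation density given $b$ is the left side of (25). Thus, with $X_A=\Lambda(f\mathbf 1_{[A,\infty)})$,
$$\mathbb E(X_A\mid\mathcal G_h)\ge\frac c{m_h}\int_{O_h\cap[A,\infty)}f.$$
By Lemma 3.1, $\mathbb EX_A\le C(1-\phi(A))$. Apply Doob's inequality along $h=2^{-j}\le h_0$, and use $m_{2h}\le Cm_h$ between these values. For $h\ge h_0$ the ratio defining $Z_A$ is at most $(1-\phi(A))/m_{h_0}$. Hence $\mathbb P(Z_A>t)\le C(1-\phi(A))/t$. Since $Z_A$ decreases in $A$, the lemma follows. ∎

### A.2. Bishop's inequality

**Theorem A.2** (Bishop [5]; see [1, Section 4] for this form). *Let $T$ preserve a finite measure $\mu$, let $g\in L^1(\mu)$, and let $a<b$. The number $w$ of upcrossings of $[a,b]$ by the averages $N^{-1}\sum_{j<N}g\circ T^j$ satisfies*
$$(b-a)\int w\,d\mu\le\int(g-a)^+d\mu.$$

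The averages of $F_h$ under translation by $h$ are the functions $F_{Nh}$. For bounded $x$ and $N$, the translation can be realized as a rotation of a large circle, to which the theorem applies. Remove the bounds on $x$ and $N$, and let $h=2^{-j}\downarrow0$. By monotone convergence and continuity in $y$, the number $w(x)$ of passages of $y\mapsto F_y(x)$ from below $a>0$ to above $b$ satisfies $\int w\le1/(b-a)$. This is the form used in Lemma 4.2.

## References

[1] Avigad, J., Gerhardy, P. and Towsner, H. (2010). Local stability of ergodic averages. *Trans. Amer. Math. Soc.* **362** 261–288.

[2] Barbour, A. D. and Gnedin, A. V. (2006). Regenerative compositions in the case of slow variation. *Stochastic Process. Appl.* **116** 1012–1047.

[3] Bertoin, J. (1996). *Lévy Processes.* Cambridge Univ. Press.

[4] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation.* Cambridge Univ. Press.

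[5] Bishop, E. (1966). An upcrossing inequality with applications. *Michigan Math. J.* **13** 1–13.

[6] Buraczewski, D., Dovgay, B. and Marynych, A. (2020). Moderate parts in regenerative compositions: the case of regular variation. arXiv:2006.10401.

[7] Döring, L. and Kyprianou, A. E. (2016). Perpetual integrals for Lévy processes. *J. Theoret. Probab.* **29** 1192–1198.

[8] Freedman, D. (1973). Another note on the Borel–Cantelli lemma and the strong law, with the Poisson approximation as a by-product. *Ann. Probab.* **1** 910–925.

[9] Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. *Probab. Surv.* **4** 146–171.

[10] Gnedin, A. and Iksanov, A. (2012). Regenerative compositions in the case of slow variation: a renewal theory approach. *Electron. J. Probab.* **17**.

[11] Gnedin, A., Pitman, J. and Yor, M. (2006). Asymptotic laws for compositions derived from transformed subordinators. *Ann. Probab.* **34** 468–492.

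[12] Haas, B. and Miermont, G. (2011). Self-similar scaling limits of non-increasing Markov chains. *Bernoulli* **17** 1217–1247.

[13] Iksanov, A. and Jedidi, W. (2024). A law of the iterated logarithm for the number of blocks in regenerative compositions generated by gamma-like subordinators. arXiv:2406.08370.

[14] Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. *J. Math. Mech.* **17** 373–401.

[15] Kolb, M. and Savov, M. (2019). A characterization of the finiteness of perpetual integrals of Lévy processes. arXiv:1903.03792.

[16] Lamperti, J. (1972). Semi-stable Markov processes. I. *Z. Wahrsch. Verw. Gebiete* **22** 205–225.

[17] Rhee, W. T. (1993). On the stochastic Euclidean travelling salesperson problem for distributions with unbounded support. *Math. Oper. Res.* **18** 292–299.

[18] Stone, C. (1966). On absolutely continuous components and renewal theory. *Ann. Math. Statist.* **37** 271–275.

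[19] Thorisson, H. (2000). *Coupling, Stationarity, and Regeneration.* Springer.
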